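\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\rp}{\mathbb R\mathbb P}
\newcommand{\dd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Efr}{\mathcal E^{\mathrm{fr}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

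\title[The space of maximally writhed links]
{Homotopy type of the space of maximally writhed links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin and Orevkov proved that the maximally writhed algebraic links in $\rp^3$ of a given topological type and chirality form a connected space. We describe the homotopy type of this space. Its inclusion into the space of all smooth links of the same type is a weak homotopy equivalence if and only if no component is isotopic to a line. In general the homotopy fiber is a torus, with one factor for each such component. The key step is to show that the maximally writhed embeddings of a fixed $M$-curve with a fixed line bundle form an open cell. For rational curves we also treat all projective spaces of odd dimension.
\end{abstract}
\maketitle

\section{Introduction}

By a {\em real algebraic link} we mean the real locus $L=\R A\subset\rp^3$ of a smooth irreducible real curve $A\subset\pp^3$, provided that $L$ does not lie in a plane. Its degree $d$ and genus $g$ are those of $A$. If $L$ divides $A$ into two halves, then each half induces a {\em complex orientation} on $L$. This is always so for an {\em $M$-curve}, i.e.\ when $L$ has $g+1$ components.

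For a dividing curve, let $w_\lambda(L)$ be the signed number of real nodes of a generic plane projection. Here the signs of crossings come from a complex orientation, and the signs of solitary nodes are those of Viro \cite{Viro}. This number does not change under {\em rigid isotopy}, i.e.\ deformation through real algebraic links of the same degree. The genus formula gives
\[
|w_\lambda(L)|\le\frac{(d-1)(d-2)}2-g.
\]
In the case of equality $L$ is called {\em maximally writhed}, or an {\em $MW_\lambda$-link}, and the sign of $w_\lambda(L)$ is called its {\em chirality}.

Let $\alpha=(a_0,\dots,a_g)$ be a partition of $d-2$ into $g+1$ positive parts. The link $W_g(\alpha)$ is the image in $\rp^3=S^3/\pm1$ of
\[
S^3\cap\bigcup_{j=0}^g\{(z,w)\in\C^2 : (w-c_jz)^{a_j}=\epsilon z^{a_j+2}\},
\]
where the $c_j\in\C$ are distinct and $\epsilon>0$ is small. It is a cable of $g+1$ fibers of the Hopf fibration. Its $j$th component is covered by the $(a_j+2,a_j)$-torus link, and is isotopic to a line exactly when $a_j=1$. Mikhalkin and Orevkov obtained the following two theorems.

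\begin{thm}[{\cite[Theorems 2 and 3]{MO-mw}}]\label{thm-top}
For a real algebraic link $L$ of degree $d$ and genus $g$ the following are equivalent:
\begin{enumerate}
\item $L$ is an $MW_\lambda$-link;
\item every generic real plane meets $L$ in at least $d-2$ points;
\item $A$ is an $M$-curve, and $L$ with a complex orientation is isotopic to some $W_g(\alpha)$ or to its mirror image.
\end{enumerate}
Every partition $\alpha$ occurs.
\end{thm}

Let $\cA_\alpha$ be the space of $MW_\lambda$-links of positive chirality with partition $\alpha$, topologized as a subset of the Hilbert scheme. Paths in $\cA_\alpha$ are rigid isotopies.

\begin{thm}[{\cite[Theorem 3]{MO-rigid}}]\label{thm-rigid}
The space $\cA_\alpha$ is connected.
\end{thm}

Let $\cE_\alpha$ be the space of all smooth one-dimensional submanifolds of $\rp^3$ isotopic to the links from $\cA_\alpha$, with the $C^\infty$-topology. Theorem~\ref{thm-rigid} says that the inclusion $\cA_\alpha\subset\cE_\alpha$ is bijective on $\pi_0$. Our main result compares these spaces in all dimensions.

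\begin{thm}\label{thmain}
Let $r$ be the number of parts of $\alpha$ equal to $1$. The homotopy fiber of the inclusion $\cA_\alpha\subset\cE_\alpha$ is weakly homotopy equivalent to the torus $T^r$. In particular, the inclusion is a weak homotopy equivalence if and only if $a_j\ge2$ for all $j$.
\end{thm}

Since the fiber is always connected, {\em every smooth isotopy between two links from $\cA_\alpha$ is homotopic, with fixed ends, to a rigid isotopy}. If $r=0$, then the same holds for families with any number of parameters: a disk in $\cE_\alpha$ with boundary in $\cA_\alpha$ can be pushed into $\cA_\alpha$ without moving its boundary.

The algebraic ingredient of the proof strengthens Theorem~\ref{thm-rigid} in another way, by keeping the abstract curve and the class of its plane section fixed. Let $S$ be an $M$-curve with real branches $K_0,\dots,K_g$. We call a real line bundle $\xi$ on $S$ {\em compatible} with $\alpha$ if its degree is $d=2+\sum a_j$ and its degree on each $K_j$ is $a_j$ modulo $2$. Let $\cV(\xi,\alpha)$ be the set of four-dimensional spaces of real sections of $\xi$ which embed $S$ as an $MW_\lambda$-link of degree $d$, with $K_j$ corresponding to the part $a_j$. It is a subset of a Grassmannian, and it is empty if $\xi$ is not compatible with $\alpha$.

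\begin{thm}\label{thm-cell}
For every $M$-curve $S$ of genus $g$ and every real line bundle $\xi$ compatible with $\alpha$, the space $\cV(\xi,\alpha)$ is diffeomorphic to $\R^{4(d-g-3)}$.
\end{thm}

Theorem~\ref{thm-cell} is proved in Sections \ref{s-vast}--\ref{s-step} by induction on the degree. It gives an explicit model for the space of $MW_\lambda$-links with a point on each component (Theorem~\ref{thm-pointed}). Theorem~\ref{thmain} is deduced in Sections \ref{s-ext} and \ref{s-proof}. We use Theorem~\ref{thm-top} but not Theorem~\ref{thm-rigid}, which thus receives a new proof. In Section~\ref{s-high} we find the homotopy type of the analogous space of rational curves in $\pp^{2k+1}$ (Theorem~\ref{thm-high}). The case of positive genus in $\pp^{2k+1}$, $k\ge2$, is left open.

The planarity of chord diagrams and the count of zeros on planar loops are ideas of \cite{MO-rigid}; we adapt them to curves with arbitrary multiple points. The language of vastly real linear systems is due to Kummer and Sinn \cite{KS}. Studying spaces of smooth links by cutting the exterior along tori goes back to Hatcher and Budney, see \cite{Budney,HK}. Theorem~\ref{thm-cell} has a polygonal counterpart: the interior of the $m=4$ amplituhedron is an open ball \cite{ELT}, and the amplituhedron itself is a closed ball \cite{Lam}. We do not use these two results.

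\section{Vastly real linear systems}\label{s-vast}

In Sections \ref{s-vast}--\ref{s-step} we fix an $M$-curve $S$ of genus $g$ and a component $F^\circ$ of $S\setminus\R S$. Its closure $F$ is a sphere with $g+1$ holes, bounded by the real branches $K_0,\dots,K_g$. For $q\in S$ put
\[
\hat q=q+\bar q,
\]
so that $\hat q=2q$ if $q$ is real. Let $\xi$ be a real line bundle of degree $d$, and let $H(\xi)$ be the space of its real sections. For a subspace $U\subset H(\xi)$ and a real effective divisor $E$ we write $U(-E)=U\cap H(\xi(-E))$. If $U$ is base point free, then $\gamma_U$ denotes the corresponding map of $S$ to a projective space.

\begin{defn}
A four-dimensional subspace $U\subset H(\xi)$ is {\em vastly real} (cf.\ \cite{KS}) if
\begin{equation}\label{eq-def}
U(-\hat p-\hat q)=0
\end{equation}
for all $p,q\in F^\circ$. It is an {\em $MW$-system} if \eqref{eq-def} holds for all $p,q\in F$.
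\end{defn}

Thus $U$ is vastly real if its non-zero elements have at most two non-real zeros, counted with multiplicity. This condition is closed in the Grassmannian. Being an $MW$-system is an open condition, since $F$ is compact.

\begin{lem}\label{lem-wall}
Let $U$ be vastly real and base point free, and let $0\ne s\in U(-\hat p-\hat q)$ with $p,q\in F$. Then $p$ and $q$ are distinct real points, $\gamma_U(p)=\gamma_U(q)$, and $s$ vanishes to order exactly two at each of them.
\end{lem}

\begin{proof}
Suppose that $s$ has a zero of order $n$ at a real point where $v\in U$ does not vanish. Then $s/v=\pm z^n$ in a real local coordinate. Consider the zeros of $s+\epsilon v$ near this point for small $\epsilon\ne0$. They include a non-real pair for a suitable sign of $\epsilon$ if $n\ge2$, and for both signs if $n\ge3$. They include two non-real pairs for a suitable sign if $n\ge4$.

At least one of $p,q$ is real. If the other is not real, or if $p=q$, then some $s+\epsilon v$ has two pairs of non-real zeros, which is impossible. If $\gamma_U(p)\ne\gamma_U(q)$, then the values of $v$ at $p$ and $q$ may be chosen independently, and we get the same contradiction. We also get it if one of the two zeros has order at least three, by choosing the sign of $\epsilon$ to suit the other one.
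\end{proof}

\begin{cor}\label{cor-mw}
A four-dimensional subspace $U$ is an $MW$-system if and only if it is vastly real, base point free, and $\gamma_U$ is injective on $\R S$. This holds if and only if $U$ embeds $S$ as an $MW_\lambda$-link of degree $d$.
\end{cor}

\begin{proof}
An $MW$-system restricts isomorphically to every divisor $\hat p+\hat q$. Hence its complexification separates points and tangent vectors of $S$, and the image is an $MW_\lambda$-link by Theorem~\ref{thm-top}. The plane sections of an $MW_\lambda$-link form a vastly real system by the same theorem. The remaining implication is Lemma~\ref{lem-wall}.
\end{proof}

Let $U$ be vastly real and base point free, and let $q\in F^\circ$. By Lemma~\ref{lem-wall}, the non-zero elements of $U(-\hat q)$ have only simple real zeros as sections of $\xi(-\hat q)$. Therefore $U(-\hat q)$ is a base point free pencil of sections of $\xi(-\hat q)$, since otherwise we could impose a double zero. It defines an unramified covering
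\[
\pi_q:\R S\to\rp^1
\]
of degree $d-2$. This covering is the composition of $\gamma_U$ with the projection from the real line $\ell_q$ through $\gamma_U(q)$ and $\gamma_U(\bar q)$.

The degree $a_j\ge1$ of $\pi_q$ on $K_j$ does not depend on $q$. We call $(a_0,\dots,a_g)$ the {\em type} of $U$. Any non-zero element of $U$ with a non-real zero has exactly $a_j$ zeros on $K_j$, all simple. So a single such element determines the type, and the type is locally constant in families. For an $MW$-system we have $a_j=2|\lk(\ell_q,K_j)|$, and this is how the partition in Theorem~\ref{thm-top} is obtained in \cite{MO-mw}. Thus $\cV(\xi,\alpha)$ is the open set of $MW$-systems of type $\alpha$.

For $\omega\in\bigwedge^4H(\xi)$ let $\Delta_\omega(p,q)$ be its image in $\bigwedge^4H(\xi|_{\hat p+\hat q})$. Then $\Delta_\omega$ is a continuous section of a real line bundle over $F\times F$, and it is linear in $\omega$. If $\omega$ is the exterior product of a basis of $U$, then \eqref{eq-def} means that $\Delta_\omega(p,q)\ne0$.

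\begin{lem}\label{lem-convex}
Let $P$ and $Q$ be subspaces of $H(\xi)$ of dimensions $3$ and $5$. The $MW$-systems containing $P$ form an open convex subset, possibly empty, of an affine chart of $\pp(H(\xi)/P)$. The same holds for the $MW$-systems contained in $Q$, as a subset of $\pp(Q^*)$.
\end{lem}

\begin{proof}
In both cases $\omega$ runs over a linear subspace of $\bigwedge^4H(\xi)$. If some $\omega_0$ in it defines an $MW$-system, then, as $F\times F$ is connected, our set is the projectivization of the open convex cone $\{\Delta_\omega/\Delta_{\omega_0}>0\}$.
\end{proof}

Given $\alpha$, we put
\[
c=d-g-3=\sum_{j=0}^g(a_j-1).
\]
The case $c=0$ is that of algebraic Hopf links, cf.\ \cite{Huisman} and \cite[Section~2]{MO-rigid}.

\begin{lem}\label{lem-dim}
If $\xi$ is compatible with $\alpha$, then $\dim H(\xi)=c+4$. If $c=0$, then $\cV(\xi,\alpha)$ consists of the single point $H(\xi)$.
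\end{lem}

\begin{proof}
Riemann's inequality gives $\dim H(\xi)\ge c+4$. Let $E$ consist of $a_j-1$ points on each $K_j$. The bundle $\xi(-E-\hat p-\hat q)$ has degree $g-1$, and its degree on each of the $g+1$ real branches is odd. So it has no non-zero sections, and both assertions follow.
\end{proof}

\section{Multiple points and planar loops}\label{s-loops}

In this section $U$ is a vastly real base point free system of type $\alpha$, and $\gamma=\gamma_U$. A {\em block} of $U$ is a fiber of $\gamma|_{\R S}$ with at least two points. The next lemma is a version of the planarity statement in \cite[Section~4]{MO-rigid}.

\begin{lem}\label{lem-planar}
Each block lies on a single real branch. A pair of points from one block does not separate, on this branch, a pair of points from another block.
\end{lem}

\begin{proof}
Let $J$ be either a real branch or a half-open arc $[p,p')$ with $\gamma(p)=\gamma(p')$. The map $\pi_q|_J$ takes every value the same number of times, and by continuity this number does not depend on $q\in F^\circ$. Hence all non-zero elements of $U$ with a non-real zero have the same number of zeros on $J$.

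If the lemma fails, then for some such $J$ there are real points $y\in J$ and $y'\notin J$ with $\gamma(y)=\gamma(y')$, and with $\gamma(y)\ne\gamma(p)$ if $J$ is an arc. Vanishing on $2y+2y'$ imposes at most three conditions on $U$, so there is a non-zero $s\in U(-2y-2y')$. By Lemma~\ref{lem-wall}, its zeros at $y$ and $y'$ are exactly double, and its zeros at $p$ and $p'$, if any, are simple. Choose $v\in U$ with $v(y)\ne0$, and with $v(p)=v(p')=0$ if $J$ is an arc.

For one sign of a small $\epsilon$, the two zeros of $s+\epsilon v$ near $y$ are non-real, and so those near $y'$ are real. For the other sign it is the other way round. In both cases all the remaining zeros are real. None of them enters or leaves $J$, since the zeros at the ends of $J$ do not move. Thus the numbers of zeros on $J$ differ by two, a contradiction.
\end{proof}

Represent each $K_j$ as the boundary of a round disk. Take finitely many non-empty sets $B$, contained in distinct blocks. By Lemma~\ref{lem-planar} their convex hulls are disjoint. They cut the $j$th disk into $1+\sum_{B\subset K_j}(|B|-1)$ regions. The points of the sets $B$ cut $K_j$ into half-open arcs $[p,p')$, oriented as $K_j$. The union of the arcs adjacent to one region is called a {\em planar loop}; a branch containing no set $B$ is itself a planar loop.

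The planar loops are pairwise disjoint and cover $\R S$. Gluing the end of each arc to the beginning of the next one turns a planar loop into a circle on which $\gamma$ is continuous and $\pi_q$ is a covering. The degree of this covering is the {\em degree} of the loop. These degrees are positive, and those of the loops on $K_j$ add up to $a_j$. Therefore $U$ has finitely many blocks, and
\begin{equation}\label{eq-delta}
\delta_j(U):=\sum_{\text{blocks }B\subset K_j}(|B|-1)\ \le\ a_j-1.
\end{equation}
Note also that the real line bundle $\gamma^*\mathcal O(1)$ on a planar loop is orientable if and only if the degree of the loop is even.

\section{Change of degree and proof of Theorem \ref{thm-cell}}\label{s-step}

Let $\xi$ be compatible with $\alpha$, and suppose that $a_j\ge2$ for some $j$. Fix $x\in K_j$. The bundle $\xi'=\xi(-x)$ is compatible with the sequence $\alpha'$ obtained from $\alpha$ by replacing $a_j$ with $a_j-1$. We write
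\[
H=H(\xi),\quad H'=H(\xi')\subset H,\quad \cV=\cV(\xi,\alpha),\quad \cV'=\cV(\xi',\alpha').
\]
Suppose that $V$ is an $MW$-system for $\xi$, that $V'$ is an $MW$-system for $\xi'$, and that $V(-x)\subset V'$. Geometrically, the projection of the first curve from its point $x$ is also a projection of the second curve. A non-zero element of $V(-x-\hat q)$, $q\in F^\circ$, determines both types. So $V\in\cV$ if and only if $V'\in\cV'$.

\begin{prop}\label{prop-up}
Let $V'\in\cV'$, and let $Q\supset V'$ be a five-dimensional subspace of $H$ not contained in $H'$. Then $Q$ contains an $MW$-system for $\xi$.
\end{prop}

\begin{proof}
We have $Q(-x)=V'$, hence $Q(-x-\hat p-\hat q)=0$ for all $p,q\in F$. It follows that $Q(-\hat p-\hat q)$ is a line, and that the order of its generator at $x$ equals the multiplicity of $x$ in $\hat p+\hat q$, which is even. Fix a norm on $Q$ and a real trivialization of $\xi$ near $x$. Let $s_{p,q}$ be the generator of norm one which is positive on a punctured neighborhood of $x$ in $K_j$.

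The section $s_{p,q}$ depends continuously on $(p,q)$. Indeed, take a continuous family of generators near a given pair $(p,q)$, and a real coordinate $z$ at $x$. Divide by $(z-p)(z-\bar p)$ if $p$ is near $x$, and likewise for $q$. These factors are non-negative for real $z$, and the value of the quotient at $x$ is continuous and non-zero.

Thus the sections $s_{p,q}$ form a compact set. Its convex hull does not contain $0$, since each finite convex combination is positive on a punctured neighborhood of $x$. Hence some linear functional on $Q$ is positive on all $s_{p,q}$. Its kernel is an $MW$-system.
\end{proof}

\begin{prop}\label{prop-down}
For every $V\in\cV$ the space $P=V(-x)$ is contained in some $V'\in\cV'$.
\end{prop}

\begin{proof}
Since $V$ restricts isomorphically to all divisors $2x+\hat q$, the space $P$ is base point free as a system of sections of $\xi'$. For the same reason $\gamma_P:S\to\pp^2$ is an immersion at $x$ and identifies $x$ with no other point. In particular, $\gamma_P$ is birational onto its image. So there are only finitely many {\em crossings}, i.e.\ pairs $\nu=\{p,q\}$ of distinct real points with $\gamma_P(p)=\gamma_P(q)$, and none of them contains $x$.

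Write $V=P+\R v$. For a crossing $\nu=\{p,q\}$ let $w_\nu$ be a non-trivial linear combination of the evaluations at $p$ and $q$ which vanishes on $P$. Let $w_x$ be the evaluation at $x$. These are functionals on the $(c+1)$-dimensional space $H/P$. They do not vanish on $v$, and we normalize them by $w_\nu(v)=w_x(v)=1$.

For a non-zero $u\in H/P$ put $U_u=P+\R u$. We regard $U_u$ as a system of sections of $\xi$ if $w_x(u)\ne0$, and of $\xi'$ if $w_x(u)=0$. In both cases it is base point free, and it identifies two real points if and only if they form a crossing $\nu$ with $w_\nu(u)=0$. The functionals $w_\nu$ with $\nu$ contained in a given subset $B$ of a block span a space of dimension at most $|B|-1$. Consider the polyhedral cone
\[
\Pi=\{u\in H/P : w_x(u)\ge0\text{ and }w_\nu(u)\ge0\text{ for all }\nu\}.
\]

\smallskip\noindent
{\bf Step 1:} {\it $U_u$ is vastly real if and only if $u\in\pm\Pi$, and $\Pi$ contains no line.}
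Let $\Delta(u)$ be the function $\Delta_{\eta\wedge u}/\Delta_{\eta\wedge v}$ on $F\times F$, computed for $\xi$, where $\eta$ generates $\bigwedge^3P$. The open convex cone $\Pi_0=\{\Delta(u)>0\}$ contains $v$ and consists of vectors defining $MW$-systems for $\xi$. None of our functionals vanishes on such a vector, so $\Pi_0\subset\operatorname{int}\Pi$. If $u\in\operatorname{int}\Pi$ lies in the closure of $\Pi_0$, then $U_u$ is vastly real, and $u\in\Pi_0$ by Corollary~\ref{cor-mw}. Hence $\Pi_0=\operatorname{int}\Pi$. Taking closures, we see that $\Pi=\{\Delta(u)\ge0\}$ and that all non-zero $u\in\Pi$ define vastly real systems.

Conversely, if $U_u$ is vastly real, then $\Delta(u)$ has no zeros on the connected dense set $F^\circ\times F^\circ$. So exactly one of $u$ and $-u$ lies in $\Pi$.

\smallskip\noindent
{\bf Step 2:} {\it $w_x$ vanishes on a non-zero element of $\Pi$.}
Let $u_0$ span an extreme ray of $\Pi$. We may assume that $w_x(u_0)>0$. Then the functionals $w_\nu$ vanishing on $u_0$ span a space of dimension $c$, so $\sum_i\delta_i(U_{u_0})\ge c$. The system $U_{u_0}$ has type $\alpha$, because it shares with $V$ the elements of $P(-\hat q)$. Thus \eqref{eq-delta} is an equality on every branch, and the blocks of $U_{u_0}$ define $d-2$ planar loops, all of degree one.

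Since $a_j\ge2$, there is a block on $K_j$. Let $p$ be the first point after $x$ that belongs to a block, and delete $p$ from this block. The two regions adjacent to $p$ merge, and the other planar loops do not change. We now have $d-4$ loops of degree one, and one loop of degree two which has $x$ in the interior of an arc.

Let $Q\subset H$ be the common kernel of those $w_\nu$ for which $w_\nu(u_0)=0$ and $p\notin\nu$. They impose at most $c-1$ conditions, so $\dim Q\ge5$, and there exists $u\in Q(-x)\setminus P$. An element of $Q$ defines a continuous section of $\gamma_{U_{u_0}}^*\mathcal O(1)$ on each of the new planar loops. It therefore vanishes somewhere on each loop of degree one. If it vanishes at $x$, then it has at least two zeros, counted with multiplicity, on the loop of degree two. Hence every non-zero element of $U_u$ has at least $d-2$ real zeros as a section of $\xi$. So $U_u$ is vastly real, and $u\in\pm\Pi$ by Step~1.

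\smallskip\noindent
{\bf Step 3:} {\it Removal of the multiple points.}
By Step~2 the face $\Pi\cap\{w_x=0\}$ contains an extreme ray, spanned by some $u_1$. The defining functionals of $\Pi$ which vanish on $u_1$ span a space of dimension $c$. On the other hand, $U_{u_1}$ is a vastly real base point free system of degree $d-1$. By \eqref{eq-delta}, the $w_\nu$ vanishing on $u_1$ span a space of dimension at most $(d-3)-(g+1)=c-1$. Thus $w_x$ is not in their span, and there is a vector $u_2$ on which they all vanish and for which $w_x(u_2)=1$.

For small $\epsilon>0$ the vector $u=u_1+\epsilon(v-u_2)$ satisfies $w_x(u)=0$ and $w_\nu(u)>0$ for all $\nu$. By Step~1 and Corollary~\ref{cor-mw}, $V'=U_u$ is an $MW$-system for $\xi'$.
\end{proof}

We shall use two theorems of differential topology. A surjective submersion whose fibers are all diffeomorphic to $\R^n$ is a locally trivial bundle \cite[Corollary~31]{Meigniez}. A product of two contractible manifolds without boundary, of positive dimensions and of total dimension at least five, is diffeomorphic to a Euclidean space \cite{Stallings}.

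\begin{proof}[Proof of Theorem \ref{thm-cell}]
We first show by induction on $c$ that $\cV$ is contractible, and in particular non-empty. For $c=0$ this is Lemma~\ref{lem-dim}. For $c>0$ choose $x$ as above and consider
\[
\mathcal I=\{(V,V')\in\cV\times\cV' : V(-x)\subset V'\}.
\]
This is an open subset of the bundle over $\cV$ with fibers $\pp(H'/V(-x))$. By Lemma~\ref{lem-convex} and Proposition~\ref{prop-down}, it meets each fiber in a non-empty convex set. So $\mathcal I\to\cV$ is a homotopy equivalence.

The pairs $(V',Q)$ as in Proposition~\ref{prop-up} form a bundle $\mathcal Q$ of affine spaces over $\cV'$. Setting $Q=V+V'$ identifies $\mathcal I$ with the set of triples $(V',Q,V)$ in which $V\subset Q$ is an $MW$-system for $\xi$. This is an open subset of the bundle over $\mathcal Q$ with fibers $\pp(Q^*)$. By Lemma~\ref{lem-convex} and Proposition~\ref{prop-up}, it also meets each fiber in a non-empty convex set. Therefore
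\[
\cV\simeq\mathcal I\simeq\mathcal Q\simeq\cV',
\]
and $\cV$ is contractible.

If $c=1$, then $\dim H=5$, and $\cV$ is an open convex set by Lemma~\ref{lem-convex}. Let $c\ge2$. The map $V\mapsto V(-x)$ is a submersion of $\cV$ onto an open subset $\mathcal P$ of the $3c$-dimensional Grassmannian of three-dimensional subspaces of $H'$. Its fibers are open convex sets of dimension $c$. Hence $\mathcal P$ is contractible and $\cV\cong\mathcal P\times\R^c\cong\R^{4c}$.
\end{proof}

\section{Pointed links}\label{s-pointed}

A {\em pointed} $MW_\lambda$-link is a link $L\in\cA_\alpha$ together with a complex orientation, a numbering of its components such that $K_j$ corresponds to $a_j$, and a point $b_j\in K_j$ for each $j$. Pointed links form a space $\cA^*$, which is a $T^{g+1}$-bundle over a finite cover of $\cA_\alpha$. Let $\Conf_g(\R^2)$ be the space of ordered $g$-tuples of distinct points in the plane.

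\begin{thm}\label{thm-pointed}
The space $\cA^*$ is homotopy equivalent to
\[
SO(3)\times SO(3)\times T^{2g}\times\Conf_g(\R^2).
\]
\end{thm}

\begin{proof}
Let $\cR$ be the space of plane domains $F$ bounded by the unit circle $K_0$ and by $g$ disjoint round circles $K_1,\dots,K_g$ inside it, with points $b_j\in K_j$ such that $b_0=1$. Clearly, $\cR\simeq T^g\times\Conf_g(\R^2)$. The doubles of these domains form a family of $M$-curves.

Let $\cB$ be the space of pairs $(F,\xi)$, where $F\in\cR$ and $\xi$ is the class of a line bundle on the double which is compatible with $\alpha$. The Abel--Jacobi map identifies the real line bundles of degree zero and of even degree on all real branches with the torus $H_1(F;\R)/H_1(F;\Z)$, see \cite{GH}. Subtracting the divisor $2b_0+\sum a_jb_j$ from $\xi$, we get $\cB\cong\cR\times T^g$.

Normalize the bundles $\xi$ by a trivialization at $b_0$. By Lemma~\ref{lem-dim} the spaces $H(\xi)$ form a vector bundle over $\cB$. The $MW$-systems of type $\alpha$ form an open subset $\cW$ of the associated Grassmann bundle. By Theorem~\ref{thm-cell}, the projection $\cW\to\cB$ is a locally trivial bundle with fiber $\R^{4c}$.

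For $V\in\cW$ consider the identifications $\pp(V^*)\cong\rp^3$ which give a link of positive chirality. They form a principal bundle $\tilde\cA\to\cW$ whose group is the identity component of $PGL_4(\R)$. This bundle is trivial. Indeed, $V(-4b_0)=0$, so the derivatives of orders $0,\dots,3$ at $b_0$ along the oriented circle $K_0$ form a basis of $V^*$. This basis is well defined up to a scalar and a triangular matrix with positive diagonal, and such matrices form a contractible group.

Finally, by Koebe's uniformization theorem for circular domains, the natural map $\tilde\cA\to\cA^*$ is a principal bundle. Its group consists of the conformal automorphisms of the unit disk fixing $1$, and is contractible. Therefore
\begin{equation}\label{eq-model}
\cA^*\simeq PSO(4)\times\cB,
\end{equation}
where the first factor corresponds to an orbit of $PSO(4)\cong SO(3)\times SO(3)$.
\end{proof}

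The proof also shows that every deformation of the pair $(S,\xi)$ underlying an $MW_\lambda$-link is induced by a rigid isotopy of this link.

\section{The exterior of a maximally writhed link}\label{s-ext}

For a compact manifold $M$ let $\Diff_\dd(M)$ be the group of diffeomorphisms equal to the identity on $\dd M$, and let $\Mod(M)=\pi_0\Diff_\dd(M)$. We use the uniqueness of the JSJ decomposition and the following three results.
\begin{itemize}
\item[(F1)] The inclusion of $PSO(4)$ into the group $\Diff^+(\rp^3)$ of orientation-preserving diffeomorphisms is a homotopy equivalence \cite{BK,KL}.
\item[(F2)] If $M$ is a compact connected orientable irreducible $3$-manifold with $\dd M\ne\emptyset$, then the components of $\Diff_\dd(M)$ are contractible (Hatcher and Ivanov; see \cite[Main Theorem]{HM}).
\item[(F3)] Suppose in addition that $M$ is Seifert fibered over an orientable surface $\Sigma$, with exceptional fibers of pairwise distinct multiplicities over a set $E\subset\Sigma$. Then each class in $\Mod(M)$ has a fiber-preserving representative, and there is an exact sequence
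\[
0\to H_1(\Sigma)\to\Mod(M)\to\Mod(\Sigma,E)\to1,
\]
where the last group consists of the classes fixing $\dd\Sigma\cup E$ pointwise. A simple closed curve in $\Sigma$ is sent to the Dehn twist, in the direction of the fibers, along the torus over this curve (Waldhausen and Johannson; see \cite[Lemma~2.2]{HM}).
\end{itemize}
In particular, $\Mod(M)$ is trivial for a solid torus.

Let $L\in\cA^*$, let $F\subset\pp^3$ be the half of the curve which induces its orientation, and let $\xi=\mathcal O(1)$. The real lines $\R z$, $z\in\C^4$, in the fibers of $\xi^{-1}$ form an oriented circle bundle $Y\to F$. Over $q\in F^\circ$ the map $\R z\mapsto[\re z]$ identifies the fiber of $Y$ with the line $\ell_q\subset\rp^3$. This map embeds $Y|_{F^\circ}$ into $\rp^3$: it is injective by \eqref{eq-def} for $p\ne q$, and it is an immersion by \eqref{eq-def} for $p=q$.

Near $\dd F$ the condition $\sum z_i^2>0$ defines a section $\rho$ of $Y$. On $\dd F$ it is the real part of $\xi^{-1}$. The map $[\re\rho]$ to $\rp^3$ is smooth up to the boundary, where it is the identity of $L$. Let $F^t$ be the part of $F$ at Fubini--Study distance at least $t$ from $\rp^3$. For small $t$ it is the complement of a collar, and the images $L^t$ of $\dd F^t$ under $[\re\rho]$ form an isotopy of $L=L^0$. We carry the points $b_j$ along the gradient lines of the distance.

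Choose a sufficiently small continuous $PSO(4)$-invariant function $\epsilon>0$ on $\cA^*$. From now on we replace each link $L$ with $L^\epsilon$, keeping the notation $K_j$, $b_j$, and put
\[
X=\bigcup_{q\in F^\epsilon}\ell_q.
\]
Thus $X$ is a circle bundle, and $L\subset\dd X$ is a section over the boundary. Shrinking the collars identifies the family of pairs $(X,L)$, with their marked points, with the family $(Y,\rho(\dd F))$. The latter depends only on $(F,\xi)\in\cB$.

The next lemma repeats an argument applied in \cite{MO-mw} to the tangent surface.

\begin{lem}\label{lem-tori}
The closure of $\rp^3\setminus X$ is a disjoint union of solid tori $U_0,\dots,U_g$, and $K_j\subset\dd U_j$ goes $a_j$ times along $U_j$. In $H_1(X)$ we have $\sum[K_j]=\pm d\,[\ell_q]$.
\end{lem}

\begin{proof}
Fix an interior point $q_0$ of $F^\epsilon$. The projection from $\ell_{q_0}$ fibers $\rp^3\setminus\ell_{q_0}$ by affine planes over $\rp^1$, and every other line $\ell_q$ is a section. So $X$ meets each plane in a copy of $F^\epsilon\setminus\{q_0\}$ which contains a neighborhood of infinity. The complement consists of $g+1$ disks, and these disks sweep out the solid tori. The degree of $K_j$ over $\rp^1$ is $a_j$ by the definition of the type.

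A real section $s$ of $\xi$ defines a section of $Y$ away from its zeros, namely the line on which $s$ is real. It agrees with $\rho$ on $\dd F$. A simple zero contributes $2$ to the relative Euler number if it is in $F^\circ$, and $1$ if it is on $\dd F$, all with the same sign. The total is $\pm d$.
\end{proof}

A loop in $\cB$ induces a diffeomorphism of $X$ which preserves the oriented fibration, the oriented curves $K_j$ and the points $b_j$. The diffeomorphisms of $\dd X$ with these properties form a contractible group. So we get a monodromy homomorphism $\pi_1(\cB)\to\Mod(X)$.

\begin{lem}\label{lem-mono}
The monodromy $\pi_1(\cB)\to\Mod(X)$ is an isomorphism.
\end{lem}

\begin{proof}
The monodromy maps the exact sequence
\[
0\to H_1(F)\to\pi_1(\cB)\to\pi_1(\cR)\to1
\]
to the sequence (F3) for $X$. On the right it is the usual isomorphism of the framed pure braid group with $\Mod(F)$. It remains to check that on the left it sends each $[K_j]$ to $\pm[K_j]$.

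The class $[K_j]$ is represented by a loop of bundles $\mathcal O(D+x_t)$, where $x_t$ runs once around $K_j$ and $D$ is a fixed real divisor avoiding the marked points. Let $\beta\subset F\setminus\operatorname{supp}D$ be a properly embedded arc from $b_i$ to $b_l$, $i\ne l$. Up to sign, the image of $[K_j]$ intersects $\beta$ in the Euler number of the resulting circle bundle over the annulus $\beta\times S^1$, relative to the boundary section $\rho$. The canonical meromorphic section of $\mathcal O(D+x_t)$ extends $\rho$ over the whole annulus if $j\notin\{i,l\}$. Otherwise it does so away from one simple zero on the boundary, where $x_t=b_j$. The Euler number is therefore $0$ in the first case and $\pm1$ in the second, as required.
\end{proof}

Let $N$ be the complement of thin open tubular neighborhoods of the $K_j$. Let $\dd_jN$ be its boundary tori, and let $\mu_j\subset\dd_jN$ be the meridians. Enlarge the solid tori $U_j$ slightly, at the expense of a collar of $X$, so that they contain these neighborhoods, and put $Z_j=U_j\cap N$. By Lemma~\ref{lem-tori}, $Z_j$ is Seifert fibered over an annulus. Its regular fibers are parallel to $K_j$, and the core of $U_j$ is a fiber of multiplicity $a_j$. A fiber on $\dd_jN$ meets $\mu_j$ once. If $a_j=1$, then $Z_j$ is just a collar.

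Let $n=g+1-r$ be the number of indices $j$ with $a_j\ge2$. For each of them let $\tau_j\in\Mod(N)$ be the Dehn twist along $\dd_jN$ in the direction of $\mu_j$. These twists, together with the extension of diffeomorphisms of $X$ by the identity, define a homomorphism
\[
\Theta:\Mod(X)\times\Z^n\to\Mod(N).
\]

\begin{lem}\label{lem-mod}
The manifold $N$ is irreducible, and $\Theta$ is an isomorphism.
\end{lem}

\begin{proof}
We absorb the collars $Z_j$ with $a_j=1$ into $X$. If $n=0$, there is nothing more to prove, so let $n>0$.

Suppose that $g=0$. Then $X$ is a solid torus, and $K_0$ goes $d$ times along it by Lemma~\ref{lem-tori}. The fibration of $Z_0$ extends to a Seifert fibration of $N$ over a disk, with two exceptional fibers of multiplicities $d$ and $d-2$. So $N$ is irreducible. By (F3), $\Mod(N)$ is the pure braid group on two strands, and $\tau_0$ is its generator.

Now let $g\ge1$. Then $N$ is glued from irreducible pieces along incompressible tori, so it is irreducible, and the fundamental groups of the pieces inject into $\pi_1(N)$.

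{\it Surjectivity.} On $\dd U_j$ the fibers of $Z_j$ are sections of $X$. So for $g\ge2$ the manifolds $X$ and $Z_j$ are the JSJ pieces of $N$. For $g=1$ the manifold $X$ is a thickened torus in which $K_0$ and $K_1$ are not parallel, by Lemma~\ref{lem-tori}. In this case the pieces are the $Z_j$. In both cases a class in $\Mod(N)$ has a representative $f$ which preserves every $Z_j$. The inclusions of both boundary tori into $Z_j$ induce isomorphisms on $H_1(\,\cdot\,;\mathbb Q)$. Thus $f$ acts trivially on $H_1(\dd U_j)$, and we may assume that $f$ is the identity on $\dd U_j$.

By (F3), $\Mod(Z_j)$ is generated by Dehn twists along $\dd U_j$ and $\dd_jN$. The twists along $\dd U_j$ come from $\Mod(X)$. The twists along $\dd_jN$ are generated by $\tau_j$ and by the twist in the direction of the fibers, and the latter is isotopic to a twist along $\dd U_j$. Hence the class of $f$ is in the image of $\Theta$.

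{\it Injectivity.} Suppose that $\Theta(f,(m_j))=1$. For a base point on $\dd_jN$ this element acts on $\pi_1(Z_j)\subset\pi_1(N)$ as conjugation by $\mu_j^{\pm m_j}$. The center of $\pi_1(Z_j)$ is generated by the fiber, so $m_j=0$. Thus the extension of $f$ by the identity is trivial in $\Mod(N)$.

Let $\beta$ be a path in $X$ with ends on $\dd X$. Prolonging it to $\dd N$ through the $Z_j$, we see that $f(\beta)$ is homotopic to $\beta$ with fixed ends in $N$, hence also in $X$. Consequently the image of $f$ in $\Mod(F)$ fixes the homotopy classes of all arcs, and is trivial. By (F3), $f$ comes from a class in $H_1(F)$. This class has zero intersection with all arcs, so $f=1$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{s-proof}

Let $\cE^*$ be the space of smooth oriented links, with numbered components and a point on each of them, that are isotopic with these data to the elements of the connected space $\cA^*$. The forgetful map $\cE^*\to\cE_\alpha$ is a fibration, and the preimage of $\cA_\alpha$ is exactly $\cA^*$. Indeed, by Theorem~\ref{thm-top} the part $a_j$ is determined by the knot type of $K_j$. Also, all pairwise linking numbers for a complex orientation are non-zero and of one sign, and they determine the orientation up to a total reversal. It is therefore enough to find the homotopy fiber of $\cA^*\to\cE^*$. We may replace this inclusion with the homotopic map $L\mapsto L^\epsilon$ of Section~\ref{s-ext}.

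Let $\Efr\to\cE^*$ be the principal $T^{g+1}$-bundle of choices of a normal direction to $K_j$ at each point $b_j$. The inward normals of $X$ lift our map to $\Efr$. Let $T^n\subset T^{g+1}$ rotate the normal directions on the components with $a_j\ge2$. We get a map
\[
\Psi:\cA^*\times T^n\to\Efr,
\]
which is equivariant with respect to $PSO(4)\times T^n$.

\begin{prop}\label{prop-fr}
The map $\Psi$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Both spaces are connected. By the isotopy extension theorem the orbit map $\Diff^+(\rp^3)\to\Efr$ is a fibration. An element of the stabilizer preserves the homotopy class of each framing of $K_j$, as framings are distinguished by their rational self-linking numbers. It also fixes $b_j$ and a normal direction at $b_j$. By the uniqueness of tubular neighborhoods, the stabilizer is then homotopy equivalent to $\Diff_\dd(N)$. By (F1) and (F2), the orbit map $PSO(4)\to\Efr$ is an isomorphism on $\pi_i$ for $i\ge2$, and there is an exact sequence
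\[
1\to\pi_1(PSO(4))\to\pi_1(\Efr)\to\Mod(N)\to1.
\]
The space $\cB\times T^n$ is aspherical. In view of \eqref{eq-model}, it remains to show that the induced map $\pi_1(\cB)\times\Z^n\to\Mod(N)$ is an isomorphism.

A full turn of the normal direction at $b_j$ is sent to $\tau_j^{\pm1}$. Given a loop in $\cA^*$, extend the motion of $(X,L)$, with its fibration and marked points, to an isotopy of $\rp^3$. We may arrange that the final diffeomorphism is the identity near $\dd X$. On $X$ it represents the monodromy of the loop. On each solid torus $U_j$ it is isotopic to the identity relative to the boundary, so we may take it to be the identity there. Thus, up to the signs of the generators of $\Z^n$, our map is the composition of the isomorphisms of Lemmas \ref{lem-mono} and~\ref{lem-mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Dividing by the free action of $T^n$ in Proposition~\ref{prop-fr}, we see that $\cA^*\to\Efr/T^n$ is a weak homotopy equivalence. The projection $\Efr/T^n\to\cE^*$ is a bundle with fiber $T^{g+1-n}=T^r$. Hence the homotopy fiber of $\cA^*\to\cE^*$, and that of $\cA_\alpha\to\cE_\alpha$, is weakly equivalent to $T^r$.
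\end{proof}

\section{Generalization to rational curves in higher dimensions}\label{s-high}

Following \cite{KS}, call a smooth real curve of degree $d$ spanning $\pp^{2k+1}$ {\em vastly real} if every generic real hyperplane meets it in at least $d-2k$ real points. For $k=1$ these are the $MW_\lambda$-links.

\begin{thm}\label{thm-high}
Let $k\ge1$ and $d\ge2k+1$. The space of vastly real rational curves of degree $d$ in $\pp^{2k+1}$ is weakly homotopy equivalent to $PO(2k+2)/PO(2)$, the orbit of the curve
\[
(\cos d\theta:\sin d\theta:\cos(d-2)\theta:\sin(d-2)\theta:\dots:\sin(d-2k)\theta).
\]
It is connected if $k$ is even, and has two components if $k$ is odd.
\end{thm}

The proof uses a contracting linear flow, as Galashin, Karp and Lam \cite{GKL} do for the totally nonnegative Grassmannian. Substituting $(\cos\theta,\sin\theta)$, we identify real binary forms of degree $d$ with the space $H$ of trigonometric polynomials with frequencies $d,d-2,\dots$. For $0\ne f\in H$ let $Z(f)$ be the number of its zeros on $\R/\pi\Z$, counted with multiplicity, and let $Z_{\rm odd}(f)$ be the number of distinct zeros of odd order there. The operator $G_t=\exp(-t\,\dd_\theta^2)$ multiplies the harmonics of frequency $m$ by $e^{tm^2}$. The following lemma goes back to Sturm \cite{Sturm}.

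\begin{lem}\label{lem-sturm}
For $t>0$ and $0\ne f\in H$ we have $Z_{\rm odd}(G_tf)\ge Z(f)$.
\end{lem}

\begin{proof}
Rolle's theorem for $e^{\pm\theta/\epsilon}f$ gives $Z(f\pm\epsilon f')\ge Z(f)$. The operator $G_t$ is the limit of $(1-\frac tm\dd_\theta^2)^m$, and $Z$ is upper semicontinuous on $H\setminus\{0\}$. Hence $Z(G_tf)\ge Z(f)$ for all $t\ge0$.

Let $\theta_0$ be a real zero of $h=G_tf$ of order $m$. As $s\to+0$, the function $s^{-m/2}(G_{-s}h)(\theta_0+\sqrt s\,z)$ tends to a non-zero multiple of $\exp(\dd_z^2)z^m$. This is a Hermite polynomial of an imaginary argument, so its $m$ roots are simple and lie on the imaginary axis. Hence $Z(G_{-s}h)=Z_{\rm odd}(h)$ for small $s>0$. It remains to note that $Z(G_{-s}h)=Z(G_{t-s}f)\ge Z(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
Let $\bar\cU$ be the set of subspaces $V\subset H$ of dimension $2k+2$ such that $Z\ge d-2k$ on $V\setminus\{0\}$. Let $\cU\subset\bar\cU$ consist of those which embed $\pp^1$ as a smooth curve of degree $d$. If $V\in\bar\cU$ and $t>0$, then by Lemma~\ref{lem-sturm} no non-zero element of $G_tV$ vanishes on a divisor $\hat q_0+\dots+\hat q_k$. So $G_tV$ restricts isomorphically to all these divisors. As $k\ge1$, it separates points and tangent vectors. Thus $G_t\bar\cU\subset\cU$.

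Write $H=V_0\oplus V_1$, where $V_0$ is spanned by the harmonics of frequencies at least $d-2k$, and $V_1$ by the others. For $0\ne f\in V_0$, a rescaling of $G_{-t}f$ tends to the lowest harmonic of $f$ as $t\to+\infty$. This harmonic has at least $d-2k$ simple zeros, so $Z(f)\ge d-2k$ by Lemma~\ref{lem-sturm}. Hence $V_0\in\bar\cU$, and $V_0=G_1V_0\in\cU$.

A non-zero element of $V_1$ has at most $d-2k-2$ real zeros. So every $V\in\cU$ is the graph of a linear map $\phi:V_0\to V_1$. Then $G_tV$ is the graph of $G_t\phi\,G_{-t}$, which tends to $0$ as $t\to+\infty$, locally uniformly in $\phi$. Therefore $\cU$ is contractible.

The parametrized vastly real rational curves form the space $\cU\times PGL_{2k+2}(\R)$, which is a principal $PGL_2(\R)$-bundle over the space of curves. The inclusion of $\{V_0\}\times PO(2k+2)$ is a homotopy equivalence, and it is equivariant for the maximal compact subgroup $PO(2)\subset PGL_2(\R)$. This proves the first assertion. The group $PO(2k+2)$ has two components, and the reflection $\theta\mapsto-\theta$ acts on $V_0$ with determinant $(-1)^{k+1}$. This proves the second.
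\end{proof}

\end{document}
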